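\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\v}[1]{\boldsymbol{\mathbf{#1}}}
\let\div\undefined
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\numberwithin{equation}{section}

\title{An inverse problem for the diffusive electroseismic model:\\ H\"older stability from seismic surface measurements alone}
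\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In electroseismic imaging, currents injected into a fluid-saturated porous rock produce seismic waves, which are recorded at the surface. These waves are expected to reveal the electric parameters with a better resolution than the diffusive electromagnetic field does. We prove that this is so. The medium is initially at rest and only seismic data are recorded. Under a visibility condition on the seismic rays, the conductivity, the magnetic permeability and the coupling coefficient depend H\"older continuously on the data in every Gevrey class of order less than $2$. The estimate fails for every order greater than $2$, and for electromagnetic data it fails for every order greater than $1$. Below order $2$, uniqueness holds without any condition on the rays, with sources and receivers in arbitrarily small, unrelated sets. The proof combines seismic wave packets with fields constructed from a parabolic Carleman estimate.
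\end{abstract}

\section{Introduction}

The water in the pores of a rock carries a net electric charge near the walls of the grains. An electric field therefore pushes the water relative to the skeleton, and this motion radiates seismic waves. In an electroseismic survey one injects currents into the ground and records these waves with geophones.

Such a survey is a multi-wave imaging method. The conductivity distinguishes brine from oil very well, but at seismic frequencies the electromagnetic (EM) field diffuses, and the images obtained from it are blurred. Seismic waves propagate and give sharp images. The basic mathematical question is whether the converted waves really transfer their resolution to the electric parameters.

The governing equations are due to Pride \cite{Pride}, and couple the Maxwell equations with the Biot equations \cite{Biot}. We make two usual approximations (see \cite{White,HP} for the low frequency regime). We neglect the feedback of the seismic wave on the EM field. We also neglect the displacement current, which is several orders of magnitude smaller than the conduction current in a wet rock at seismic frequencies. The model is then
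\begin{eqnarray}
\cM\v E:=\sigma\partial_t\v E+\curl(\mu^{-1}\curl\v E)&=&\v F,\label{em}\\
\rho\,\partial_t^2\v u+\rho_f\partial_t^2\v w-\div\v S&=&\v 0,\label{b1}\\
\rho_f\partial_t^2\v u+\rho_e\partial_t^2\v w+b\,\partial_t\v w+\nabla p&=&\ell\v E,\qquad \ell=bL,\label{b2}\\
(\lambda\div\v u+C\div\v w)\v I+G(\nabla\v u+\nabla\v u^T)&=&\v S,\label{b3}\\
C\div\v u+M\div\v w&=&-p.\label{b4}
\end{eqnarray}
The variables and parameters are listed in Table \ref{tab}. The equations hold in a bounded connected domain $\Omega\subset\mathbb R^3$ with smooth boundary and outer normal $\v n$. All fields vanish for $t\le0$, and
\[
\v n\times\v E=\v 0,\qquad \v S\v n=\v 0,\qquad p=0\qquad\text{on }\partial\Omega.
\]

\begin{table}[ht]
\centering
\begin{tabular}{rlrl}
\hline
$\v E$&electric field&$-\v F$&time derivative of the source current\\
$\v u$&solid displacement&$\v w$&relative fluid displacement\\
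$\v S$&stress tensor&$p$&pore pressure\\
$\sigma$&conductivity&$\mu$&magnetic permeability\\
$L$&coupling coefficient&$b$&viscosity divided by flow permeability\\
$\lambda,G,C,M$&elastic and Biot moduli&$\rho,\rho_f,\rho_e$&bulk, fluid and equivalent densities\\
\hline
\end{tabular}
\caption{Notation}\label{tab}
\end{table}

The mechanical parameters are known and belong to $C^\infty(\overline\Omega)$. We assume that $b,G,\rho_f>0$ and that the matrices
\[
\v\varrho=\begin{pmatrix}\rho&\rho_f\\ \rho_f&\rho_e\end{pmatrix},\qquad\begin{pmatrix}\lambda&C\\C&M\end{pmatrix}
\]
are positive definite. The shear speed is $c_S=(G\rho_e/\det\v\varrho)^{1/2}$. The two compressional speeds $c_\pm$ are defined by
\begin{equation}\label{speeds}
\begin{pmatrix}\lambda+2G&C\\C&M\end{pmatrix}\binom{r_1}{r_2}=c_\pm^2\,\v\varrho\binom{r_1}{r_2},\qquad (r_1,r_2)\neq(0,0).
\end{equation}
We assume that the three speeds are distinct at each point of $\overline\Omega$.

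The unknown is the triple $(\sigma,\mu,L)$. For $\alpha>1$, let $\mathcal G^\alpha_A$ be the set of triples whose components $f$ satisfy
\[
f\ge A^{-1},\qquad |\nabla^nf|\le A^{n+1}(n!)^\alpha\quad(n\ge0)\qquad\text{in }\overline\Omega .
\]
These Gevrey classes are not quasianalytic: they allow compactly supported perturbations.

The sources act in a nonempty open set $\omega\subset\Omega$, and the receivers occupy a nonempty open set $\Gamma\subset\partial\Omega$. The data are given by the map $\Lambda:\v F\mapsto(\v u,\v w\cdot\v n)|_{\Gamma\times(0,T)}$, for $\v F\in C_0^\infty(\omega\times(0,T))$. For $\v g=(\v g_1,g_2)\in C_0^\infty(\Gamma\times(0,T))$ and a fixed integer $r\ge1$ we put
\[
\langle\Lambda\v F,\v g\rangle=\int_0^T\!\!\int_\Gamma\v u\cdot\v g_1+(\v w\cdot\v n)g_2,\qquad
\|\Lambda_1-\Lambda_2\|=\sup_{\|\v F\|_{H^r},\,\|\v g\|_{H^r}\le1}|\langle(\Lambda_1-\Lambda_2)\v F,\v g\rangle|.
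\]
No EM field is measured.

Earlier work mostly splits the problem into two steps. Chen and Yang \cite{CY} and Chen and de Hoop \cite{CdH} recover the electric parameters, assuming that $L\v E$ is already known throughout $\Omega$. The first step, which should produce $L\v E$ from the seismic records, was studied by Gao, Li and Yang \cite{GLY} without friction and for an instantaneous source $\delta(t)f(x)$; see also \cite{BY}. As they observe, a general time dependent source has too many degrees of freedom to be determined. A diffusive field is far from instantaneous, so the two steps do not fit together for (\ref{em}).

Bonnetier, Triki and Xue \cite{BTX} treat the coupled system directly, and their paper is our starting point. They keep the displacement current and prove H\"older stability from two experiments. These experiments start from nondegenerate fields prescribed in all of $\Omega$. Both the EM and the seismic fields are measured in a layer along the whole boundary, and all wave speeds satisfy a pseudoconvexity condition. The electric parameters are obtained there from the EM fields, so the question of a gain in resolution is not addressed. For purely electric or EM data, uniqueness is known in great generality \cite{OPS,OA}, but the Calder\'on problem and related problems are exponentially unstable \cite{Man,KRS}.

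We prove three results, stated precisely in Section \ref{sec:inv}.
\begin{itemize}
\item For $\alpha<2$, the map $\Lambda$ determines $(\sigma,\mu,L)$ with H\"older stability in the region that is visible to the receivers. If the sources surround this region, any exponent less than $1$ is allowed (Theorem \ref{th:stab}).
\item For $\alpha<2$ and unlimited recording time, $\Lambda$ determines $(\sigma,\mu,L)$ in $\Omega$, whatever the sets $\omega$, $\Gamma$ and the geometry of the rays (Theorem \ref{th:uniq}).
\item H\"older stability fails for $\alpha>2$. With EM data in place of $\Lambda$, it fails for every $\alpha>1$ (Theorem \ref{th:inst}).
\end{itemize}
Thus the coupling moves the threshold for H\"older stability from the analytic class to the Gevrey class of order $2$. To our knowledge, these are the first results for this model that use seismic surface data only.

The reason for the threshold is the following. A seismic wave of time frequency $k$ resolves details of size $1/k$, while the EM field at the same frequency varies on the scale $k^{-1/2}$. Hence EM fields that decay like $e^{-\tau\,\mathrm{depth}}$ give access to all spatial frequencies $k\ll\tau^2$. Up to errors of size $e^{-\mathrm{const}\cdot\tau}$, a function of Gevrey order $\alpha$ contains only frequencies $k\lesssim\tau^\alpha$.

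Section \ref{sec:biot} constructs seismic waves that act as virtual current sources inside the medium. Section \ref{sec:carl} uses a Carleman estimate to construct EM fields that are concentrated in time. In Section \ref{sec:inv} we pair the two families and prove the theorems.

\section{Probing waves for Biot's system}\label{sec:biot}

We begin with some conventions. The dot product is bilinear, also for complex vectors. We write $X\lesssim Y$ for $X\le C_0Y$. The integer $N$ is arbitrarily large, and $N_0$ denotes exponents that do not depend on $N$. The notation $O(k^{-\infty})$ means that, for any $N$, the construction can be carried far enough to give $O(k^{-N})$. A subscript $j=1,2$ refers to two triples in $\mathcal G^\alpha_A$. Constants are uniform over this class, except in Lemma \ref{lem:poles} and in case (B) below, where the triples are fixed.

Let $V=[H^1(\Omega)]^3\times H(\div,\Omega)$. For $\v U=(\v u,\v w)\in V$, with stress $\v S$ and pressure $p$, set $\mathcal E(\v U,\v U')=\int_\Omega\v S:\nabla\v u'-p\div\v w'$. This form is symmetric and nonnegative. By Korn's inequality, $\mathcal E(\v U,\overline{\v U})+\|\v U\|_{L^2}^2\gtrsim\|\v U\|_V^2$. The Laplace transform of the Biot operator is the symmetric operator $\cB(s):V\to V'$ given by
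\[
\langle\cB(s)\v U,\v U'\rangle=\int_\Omega\big(s^2\v\varrho\v U\cdot\v U'+sb\,\v w\cdot\v w'\big)+\mathcal E(\v U,\v U').
\]
We have
\[
\Re\langle\cB(s)\v U,\overline{s\v U}\rangle=\Re s\,\Big(|s|^2\!\int\v\varrho\v U\cdot\overline{\v U}+\mathcal E(\v U,\overline{\v U})\Big)+|s|^2\!\int b|\v w|^2 .
\]
So $\cB(s)$ is invertible for $\Re s>0$, and there is $R>1$ such that
\begin{equation}\label{res}
\|\cB(s)^{-1}\|\lesssim|s|\qquad\text{if }\Re s\ge1\text{ or }\Re s\le-R.
\end{equation}

Let $\cM(s)=s\sigma+\curl\mu^{-1}\curl$ on $H_0(\curl,\Omega)$. The operator $\sigma^{-1}\curl\mu^{-1}\curl$ is self-adjoint and nonnegative in $L^2(\sigma\,dx)$. Hence it generates an analytic semigroup, and $\cM(s)^{-1}$ is holomorphic in $\Sigma=\mathbb C\setminus(-\infty,0]$, with polynomial bounds at a positive distance from $(-\infty,0]$. These bounds give the causal solutions for sources that are smooth in time; see also \cite[Section 2]{BTX}.

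Let $\v W=(\v u^*,\v w^*)$ be the causal solution of the Biot equations with no body force and with boundary loads $\v S\v n=\v g_1$, $p=-g_2$, supported in $\Gamma\times(0,T')$, $T'\le T$. Let $\v v$ be the causal solution of $\cM\v v=\ell\v w^*$. The symmetry of $\cB(s)$ and $\cM(s)$ gives the reciprocity formula
\begin{equation}\label{recip}
\langle\Lambda\v F,\v g(T'-\cdot)\rangle=\int_0^{T'}\!\!\int_\Omega\v F(T'-t)\cdot\v v(t).
\end{equation}

The next lemma is needed only for Theorem \ref{th:uniq}. It says that the difference of two media with the same data excites no oscillating seismic mode.

\begin{lemma}\label{lem:poles}
The operator $\cB(s)^{-1}$ is meromorphic in $\Sigma$. If $\Lambda_1=\Lambda_2$ for every $T$ and $\v F_0\in C_0^\infty(\omega)$, then
\[
\v U(s)=\cB(s)^{-1}\big(\v 0,\ \ell_1\cM_1(s)^{-1}\v F_0-\ell_2\cM_2(s)^{-1}\v F_0\big)
\]
is holomorphic in $\Sigma$ and polynomially bounded for $|\Im s|\ge2$.
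\end{lemma}

\begin{proof}
Write $V=V_0\oplus V_1$, where $V_0=\{(\v 0,\v w):\div\v w=0\}$ and $V_1=[H^1]^3\times\nabla(H^2\cap H^1_0)$. Let $\mathcal D(s)$ be the block diagonal operator given by the form $\int(s^2\rho_e+sb)\v w\cdot\v w'$ on $V_0$ and by $\mathcal E+\int\v U\cdot\v U'$ on $V_1$. It is invertible in $\Sigma$, with a polynomially bounded inverse for $|\Im s|\ge1$. Every term of $\cB(s)-\mathcal D(s)$ contains the embedding $V_1\to L^2$ or its transpose, whose singular values are $O(n^{-1/3})$. Thus $\cB(s)=\mathcal D(s)(I+\mathcal K(s))$, with $\mathcal K(s)$ holomorphic in the Schatten class $S_4$. The analytic Fredholm theorem gives the first assertion.

The trace of $\v U(s)$ on $\Gamma$ vanishes for $\Re s>0$, hence for all $s$. Suppose that $s\in\Sigma$ is a pole, and let $(\v u,\v w)$ be the leading Laurent coefficient. It lies in the kernel of $\cB(s)$, and $\v u=\v 0$, $\v w\cdot\v n=0$ on $\Gamma$. Extend the coefficients smoothly across a part of $\Gamma$. The extension of $(\v u,\v w)$ by zero is then a weak solution. We have
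\begin{equation}\label{elim}
\v w=-\frac{\nabla p+s^2\rho_f\v u}{s^2\rho_e+sb},\qquad
\v S=G(\nabla\v u+\nabla\v u^T)+\Big(\big(\lambda-\tfrac{C^2}M\big)\div\v u-\tfrac CMp\Big)\v I .
\end{equation}
Equations (\ref{b1}) and (\ref{b4}) become an elliptic system for $(\v u,p)$, so these functions are smooth. They express $\Delta\v u$ and $\Delta p$ through $\v y=(\v u,\div\v u,p)$ and $\nabla\v y$. As in \cite{AITY}, we take the divergence of (\ref{b1}) and substitute these expressions, which gives the same for $\Delta\div\v u$. Hence $|\Delta\v y|\lesssim|\nabla\v y|+|\v y|$. Since $\v y$ vanishes on an open set, it vanishes everywhere \cite{Ar}. Then $\v w=\v 0$ as well, a contradiction. So $\v U$ has no poles.

By (\ref{res}) it remains to bound $\v U$ in the half strip $|\Re s|\le R$, $\Im s\ge2$; the lower half strip is similar. Let $\mathfrak d(s)=\det_4(I+\mathcal K(s))\not\equiv0$. Both $|\mathfrak d|$ and $\|\mathfrak d\,(I+\mathcal K)^{-1}\|$ are at most $\exp C_0(1+\|\mathcal K\|_{S_4}^4)$ \cite[XI.9]{DS}. Thus $|\mathfrak d|+\|\mathfrak d\v U\|\le\exp(C_0|s|^{N_0})$ for $\Im s>1$.

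Map this half plane onto the disc $|z|<1$, so that $\mathfrak d\ne0$ at $z=0$. By Jensen's formula, the mean of $\log^-|\mathfrak d|$ on the circle of radius $1-t$ is $O(t^{-N_0})$. The same then holds for the subharmonic function $\log^+\|\v U\|$. The Poisson inequality gives $\log\|\v U\|\lesssim(1-|z|)^{-N_0-1}$, which is $O(|s|^{N_0+1})$ in the half strip. The Phragm\'en--Lindel\"of principle and (\ref{res}) now give a polynomial bound.
\end{proof}

We extend the mechanical parameters smoothly to a neighborhood of $\overline\Omega$. A ray of speed $c_*$ is a unit speed geodesic of $c_*^{-2}dx^2$. It is \emph{recorded} if, for some $t_1<T$, it lies outside $\overline\Omega$ at time $t_1$ and meets $\partial\Omega$ only in $\Gamma$ during $[0,t_1]$. A compressional speed is \emph{active} at $x$ if $r_2(x)\ne0$ in (\ref{speeds}), that is, if the wave moves the fluid relative to the solid. At each point at least one of $c_\pm$ is active.

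\begin{definition}
A point $x\in\Omega$ is \emph{visible} if, for every $\xi\neq0$, the rays issued from $x$ in the directions $\pm\xi$ include a recorded shear ray and a recorded compressional ray whose speed is active at $x$.
\end{definition}

This is the analogue of the visibility condition of thermoacoustic tomography \cite{SU}.

A \emph{profile} is a vector field $\v\Theta$ whose Fourier transform is supported in $\{1/4\le|\xi|\le4\}$ and lies in a fixed bounded subset of $C^\infty$. It is \emph{longitudinal} if $\hat{\v\Theta}(\xi)\parallel\xi$, and \emph{transverse} if $\hat{\v\Theta}(\xi)\cdot\xi=0$. We write
\[
\v\Theta_k(x)=k^3\v\Theta(k(x-x_0)),\qquad P_N(x,t)=k^3\Big(1+\frac{k|x-x_0|}{1+k|t|}\Big)^{-N}.
\]

\begin{proposition}\label{prop:probe}
Let $Z\subset\Omega$ be compact. Assume one of the following:
\begin{itemize}
\item[(A)] all points of $Z$ are visible, and $\epsilon=\|\Lambda_1-\Lambda_2\|$;
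\item[(B)] $\Lambda_1=\Lambda_2$ for every $T$, and $\epsilon=0$.
\end{itemize}
Then there is an interval $I=(-t_0,t_0)$ with the following property. For $x_0\in Z$, $k\ge1$ and a longitudinal or transverse profile $\v\Theta$, there are fields $\v w^*,\v v_1,\v v_2$ on $\Omega\times I$ such that $\cM_j\v v_j=\ell_j\v w^*$ and
\begin{equation}\label{p1}
\|\v v_j\|_{L^2}\lesssim k^{N_0},\qquad\Big|\iint\v F\cdot(\v v_1-\v v_2)\Big|\lesssim k^{N_0}\epsilon\|\v F\|_{H^r}\quad\text{for }\v F\in C_0^\infty(\omega\times I).
\end{equation}
Moreover $(\partial_t\v v_1,\curl\v v_1)=(\v X,\v Y)+O(k^{-\infty})$ in $L^2(\Omega\times I)$, where
\begin{equation}\label{p2}
|\v X|+|\v Y|+k^{-1}\big(|\partial_t\v X|+|\partial_t\v Y|\big)\lesssim P_N,
\end{equation}
and
\begin{align}
|\v X(\cdot,0)-\v\Theta_k|&\lesssim k^{-1}P_N(\cdot,0),\quad|\v Y|\lesssim k^{-2}P_N&&\text{if $\v\Theta$ is longitudinal},\label{p3}\\
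|\v Y(\cdot,0)-\v\Theta_k|&\lesssim k^{-1}P_N(\cdot,0)&&\text{if $\v\Theta$ is transverse}.\label{p4}
\end{align}
\end{proposition}

\begin{proof}
\emph{The seismic packet.} By compactness, a partition of unity and linearity, we may assume that $x_0$ lies in a small ball and that $\hat{\v\Theta}$ is supported in a narrow cone. Let $c_*=c_S$ in the transverse case, and let $c_*$ be an active compressional speed in the longitudinal case. For $|t|\le3t_0$, with $t_0$ small, solve
\[
\partial_t\Xi=\pm c_*|\nabla\Xi|,\qquad\Xi|_{t=0}=(x-x_0)\cdot\xi .
\]
In case (A) we choose the speed and the sign so that the rays, followed backward in time, are recorded.

A \emph{packet of order $j$} is an integral $(2\pi)^{-3}k^j\int e^{i\Xi}\,\v a(x,t,\xi/k)\,d\xi$, where $\v a\sim\v a_0+k^{-1}\v a_1+\cdots$ is smooth and supported where $x$ is near $x_0$ and $\xi/k\in\operatorname{supp}\hat{\v\Theta}$. Since $\nabla_\xi\Xi=x-x_0+O(|t|)$, integration by parts bounds such a packet by $k^jP_N$. Its derivatives are packets of order $j+1$. At $t=0$ it equals $k^j\v\Theta'_k+O(k^{j-1}P_N)$, where $\hat{\v\Theta}'=\v a_0(x_0,0,\cdot)$.

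The principal symbol of the Biot system is symmetric and its nonzero characteristic roots have constant multiplicity. So geometric optics \cite{Lax}, \cite[Ch.~VIII--IX]{Tay} gives a packet $\tilde{\v W}=(\tilde{\v u},\tilde{\v w})$ of order $0$ that solves the homogeneous Biot equations up to $O(k^{-\infty})$, with any leading amplitude at $t=0$ in the polarization space of $c_*$. This space consists of the vectors $(\v e,-\rho_f\v e/\rho_e)$ with $\v e\cdot\xi=0$ for shear waves, and is spanned by $(r_1\xi,r_2\xi)$ for compressional waves. Hence the leading amplitude of $\tilde{\v w}$ at $(x_0,0)$ can be any transverse, respectively longitudinal, field.

\emph{Its EM response.} We omit the index $1$, put $\v f=\ell\tilde{\v w}$, and compute with amplitudes modulo $O(k^{-\infty})$. Since $|\partial_t\Xi|$ and $|\nabla\Xi|$ are both comparable to $k$, the equations
\[
\div(\sigma\nabla\partial_tq)=\div\v f,\qquad
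\cM\v v'-\sigma\nabla\big(\mu^{-1}\sigma^{-2}\div(\sigma\v v')\big)=\v f-\sigma\nabla\partial_tq
\]
are elliptic on packets. The second has principal symbol $\mu^{-1}|\nabla\Xi|^2\v I$. We solve them for $q$ and $\v v'$. Taking the divergence of the second, we see that $y=\div(\sigma\v v')$ satisfies $\partial_ty-\div(\sigma\nabla(\mu^{-1}\sigma^{-2}y))=0$. This equation is also elliptic on packets, so $y=0$. Thus $\tilde{\v v}=\nabla q+\v v'$ solves $\cM\tilde{\v v}=\v f$.

Let $\v f_0$ be the leading amplitude of $\v f$. In the longitudinal case $\v f_0\parallel\nabla\Xi$, so $\v f-\sigma\nabla\partial_tq$ has order $-1$ and $\v v'$ has order $-3$. Then $\curl\tilde{\v v}$ has order $-2$, and $\partial_t\tilde{\v v}$ has order $0$ with leading amplitude $\v f_0/\sigma$.

In the transverse case $\v f_0\cdot\nabla\Xi=0$, so $\nabla\partial_tq$ has order $-1$ and $\v v'$ has order $-2$. Then $\partial_t\tilde{\v v}$ and $\curl\tilde{\v v}$ have order $-1$, and the leading term of the latter is $i\mu\nabla\Xi\times\v f_0/|\nabla\Xi|^2$. In this case we multiply all fields by $k$.

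In both cases, a suitable choice of $\v f_0$ gives (\ref{p2})--(\ref{p4}) for $(\v X,\v Y)=(\partial_t\tilde{\v v},\curl\tilde{\v v})$.

\emph{Case} (A). We call a family $\v f$ \emph{oscillating} if $\|\v f\|_{H^{-N}(\mathbb R;L^2(\Omega))}\lesssim k^{N_0-N}$ for all $N$. A packet multiplied by a time cutoff is oscillating, because $|\partial_t\Xi|\gtrsim k$. We use the following immediate fact:
\begin{itemize}
\item[$(*)$] if an operator valued kernel $\mathcal T(t)$ is smooth for $t>0$, and $\v f$ is oscillating and supported in a fixed compact subset of $(-\infty,-2t_0]$, then $\mathcal T*\v f$ and its time derivatives are $O(k^{-\infty})$ on $I$.
\end{itemize}

Continue $\tilde{\v W}$ backward in the extended medium up to a time $-t_1$ at which the rays are outside $\overline\Omega$. We may assume $t_1+t_0<T$. The continuation is a finite composition of Fourier integral operators of the above form \cite{Tay,Den}. It is polynomially bounded in $k$, it is oscillating after any time cutoff, and it can be taken supported in a thin tube around the rays. So $\tilde{\v W}$ vanishes in $\Omega$ near $t=-t_1$, and its boundary loads $\v g$ are supported in $\Gamma\times(-t_1,0)$.

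Let $\v W=(\v u^*,\v w^*)$ be the exact causal solution with these loads. The energy estimate gives $\v W-\tilde{\v W}=O(k^{-\infty})$ in $L^2$. Let $\v v_j$ be the causal solution of $\cM_j\v v_j=\ell_j\v w^*$. Then (\ref{p1}) follows from (\ref{recip}) after a shift of time.

Take $\chi(t)$ equal to $0$ near $(-\infty,-3t_0]$ and to $1$ on $[-2t_0,\infty)$. Then
\[
\cM_1(\v v_1-\chi\tilde{\v v})=(1-\chi)\ell_1\tilde{\v w}-\sigma_1\chi'\tilde{\v v}+O(k^{-\infty}).
\]
We apply $(*)$ with the analytic semigroup to the first two terms, and the energy estimate to the last. This shows that $\partial_t(\v v_1-\tilde{\v v})$ and $\curl(\v v_1-\tilde{\v v})$ are $O(k^{-\infty})$ in $L^2(\Omega\times I)$.

\emph{Case} (B). Let $\v g$ be the commutator of the Biot operator with $\chi$, applied to $\tilde{\v W}$. This is an oscillating body force supported in $-3t_0\le t\le-2t_0$. Let $\hat{\v g}$ be its Laplace transform, and put
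\[
(\hat{\v u},\hat{\v w})=\cB(s)^{-1}\hat{\v g},\qquad\hat{\v v}_j=\cM_j(s)^{-1}\ell_j\hat{\v w}.
\]
Let $\mathcal C$ consist of the two half lines $\arg(s-s_0)=\pm3\pi/4$, oriented upward. We choose $s_0\in(0,1)$ so that $\mathcal C$ avoids the countably many poles of $\cB(s)^{-1}$. For $t\in I$ define
\[
(\v w^*,\v v_1,\v v_2)(t)=\frac1{2\pi i}\Big(\int_{\Re s=R}-\int_{\mathcal C}\Big)e^{st}(\hat{\v w},\hat{\v v}_1,\hat{\v v}_2)(s)\,ds .
\]
These fields satisfy $\cM_j\v v_j=\ell_j\v w^*$. The first integral is the causal solution with force $\v g$. As in case (A), its component $\v v_1$ is approximated on $I$ by $\tilde{\v v}$. The second integral is the convolution of $\v g$ with a kernel that is smooth for $t>0$, by (\ref{res}). So it is $O(k^{-\infty})$ by $(*)$.

Finally, for $\v F_0\in C_0^\infty(\omega)$, symmetry gives
\[
\int_\Omega\v F_0\cdot(\hat{\v v}_1-\hat{\v v}_2)(s)=\int_\Omega\v U(s)\cdot\hat{\v g}(s),
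\]
with $\v U$ as in Lemma \ref{lem:poles}. Between the two contours $\v U$ is holomorphic and polynomially bounded, and $e^{st}\hat{\v g}(s)$ decreases rapidly. By Cauchy's theorem, $\v v_1=\v v_2$ in $\omega\times I$.
\end{proof}

\section{A Carleman estimate and test fields for Maxwell's system}\label{sec:carl}

In this section $\sigma=\sigma_2$, $\mu=\mu_2$, and $\cM_2^*=-\sigma\partial_t+\curl\mu^{-1}\curl$. We first recall the Carleman estimate for parabolic operators; see \cite{FI} and \cite[Section 3]{Yam}.

\begin{lemma}\label{lem:carl}
Let $\cO\Subset\Omega$ be open, and let $\psi$ be smooth with $\nabla\psi\ne0$ on $\overline\cO$. Put $\phi=e^{\gamma\psi}+\mathrm{const}$, with $\gamma$ fixed and large enough. Then, for all large $\tau$ and all $y\in C_0^\infty(\cO\times I)$,
\[
\tau^{3/2}\|e^{\tau\phi}y\|_{L^2}+\tau^{1/2}\|e^{\tau\phi}\nabla y\|_{L^2}\lesssim\|e^{\tau\phi}(\mu\sigma\partial_t-\Delta)y\|_{L^2}.
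\]
\end{lemma}

We now choose the weight. Let $\mathcal V\subset\Omega$ be a connected open set that meets $\omega$, and let $K\subset\mathcal V$ be compact. There are an open set $\cO\Subset\mathcal V$, a compact set $Z\subset\cO$, a weight $\phi$ as in Lemma \ref{lem:carl}, and $d_1>0$, such that
\begin{equation}\label{weight}
\overline\cO\setminus\operatorname{int}Z\subset\omega\cup\{\phi<0\},\qquad K\setminus\omega\subset\overline\cO\cap\{\phi\ge d_1\}.
\end{equation}
Indeed, take a smooth connected domain $\Omega_1\Subset\mathcal V$ that contains $K$ and meets $\omega$, and balls $B'\Subset B\Subset\omega\cap\Omega_1$. By \cite[Lemma 1.1]{FI} there is a function $\psi$, positive in $\Omega_1$, zero on $\partial\Omega_1$, and without critical points in $\overline\Omega_1\setminus B'$. With $0<\psi_0<\min_K\psi$, we take
\[
\cO=\Omega_1\setminus\overline{B'},\qquad Z=\{\psi\ge\psi_0/2\}\setminus B,\qquad\phi=e^{\gamma\psi}-e^{\gamma\psi_0}.
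\]
We write $d_2=\max_{\overline\cO}\phi$.

If $\mathcal V=\Omega$ and $\omega$ is a neighborhood of $\partial\Omega$, there is a better choice. We take any $Z\subset\cO\Subset\Omega$ with $\Omega\setminus\omega\subset\operatorname{int}Z$, and $\phi=e^{\gamma x_1}+d_1$. Then (\ref{weight}) holds for every $d_1>0$, and $d_1/d_2\to1$ as $d_1\to\infty$.

For $x_0\in Z$, let $(\v e_1,\v e_2,\v e_3)$ be a direct orthonormal frame with $\v e_1=\nabla\phi(x_0)/|\nabla\phi(x_0)|$. Put
\[
\eta=|\nabla\phi(x_0)|\v e_2,\qquad\zeta=\nabla\phi(x_0)+i\eta,\qquad\phi_0=\phi-\phi(x_0).
\]
Note that $\zeta\cdot\zeta=0$.

\begin{proposition}\label{prop:test}
Fix $\delta>0$. Let $\tau$ be large, $\tau\le k'\le\tau^{2-\delta}$, and let $\v e\in\mathbb C^3$ satisfy $\v e\cdot\zeta=0$, $|\v e|\lesssim1$. There is $\v h\in C_0^\infty(\cO\times I)$ such that $\cM_2^*\v h=\v F+\v F'$, with $\v F\in C_0^\infty(\omega\times I)$ and
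\begin{equation}\label{t1}
\|\v F\|_{H^r}\lesssim\tau^{N_0}e^{\tau(d_2-\phi(x_0))},\qquad\|\v F'\|_{L^2}\lesssim\tau^{N_0}e^{-\tau\phi(x_0)}.
\end{equation}
There is also a field $\v h^\sharp$ on $\cO\times\mathbb R$ such that $e^{-\tau\phi_0}(\v h-\v h^\sharp)$ and $e^{-\tau\phi_0}\curl(\v h-\v h^\sharp)$ are $O(\tau^{-\infty})$ in $L^2(\cO\times I)$, and
\begin{equation}\label{t2}
|\v h^\sharp|+\tau^{-1}|\curl\v h^\sharp|\lesssim k'e^{\tau\phi_0}\Big(1+\frac{k'|t|}{1+k'|x-x_0|/\tau}\Big)^{-N}.
\end{equation}
For $|x-x_0|\le2\tau^{-3/4}$ it satisfies
\begin{equation}\label{t3}
\int_{\mathbb R}\big(\v h^\sharp,\tau^{-1}\curl\v h^\sharp\big)dt=e^{\tau\zeta\cdot(x-x_0)}\big((\v e,\zeta\times\v e)+O(\tau^{-1/2})\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Reduction.} Let
\[
\mathcal L\v H=-\mu\partial_t\v H+\curl(\sigma^{-1}\curl\v H)-\mu\nabla\big((\mu\sigma)^{-1}\div\v H\big).
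\]
Then $\cM_2^*(\sigma^{-1}\curl\v H)=\curl(\mu^{-1}\mathcal L\v H)$. Moreover $\sigma\mathcal L$ equals $-\mu\sigma\partial_t-\Delta$ plus a first order operator in $x$.

\emph{Solutions with a peak at $x_0$.} We use a complex phase, as in H\"ormander's constructions \cite[Ch.~VI, VIII]{Hor}. For $|\nu|\le2k'$ we look for $\v H=e^{i\nu t+\tau\Phi}\v a$, and treat $z=\nu/\tau^2$ as a small parameter. The eikonal equation is
\[
\nabla\Phi\cdot\nabla\Phi=-iz\mu\sigma .
\]
We solve it in formal power series at $x_0$, with
\[
\Phi(x_0)=0,\qquad\nabla\Phi(x_0)=\zeta_z:=|\eta|\big(\v e_1+i(\v e_2\cos\varsigma+\v e_1\sin\varsigma)\big),\qquad2|\eta|^2\sin\varsigma=-z\,(\mu\sigma)(x_0).
\]
The Hessian $Q_z$ of $\Phi$ at $x_0$ must satisfy $2Q_z\zeta_z=-iz\nabla(\mu\sigma)(x_0)$. For $z=0$ we take
\[
Q_0=\kappa_0\big((\v e_1+i\v e_2)\otimes(\v e_1+i\v e_2)-\v e_3\otimes\v e_3\big),\qquad\kappa_0=\tfrac12\gamma^2e^{\gamma\psi}|\nabla\psi|^2\big|_{x_0}.
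\]
Then $Q_0\zeta=0$, and $\phi''(x_0)-\Re Q_0=\kappa_0\v I+\gamma e^{\gamma\psi}\psi''(x_0)$ is positive definite if $\gamma$ is large.

The operator $\zeta_z\cdot\nabla$ maps the homogeneous polynomials of degree $n+1$ onto those of degree $n$, with a right inverse that is smooth in the parameters. So we can extend $Q_0$ smoothly to small $z$ and find all higher Taylor coefficients of $\Phi$. In the same way we solve the transport equations for $\v a\sim\v a_0+\tau^{-1}\v a_1+\cdots$, which have the form $2\nabla\Phi\cdot\nabla\v a_j+(\text{matrix})\v a_j=\text{known}$. We prescribe $\v a_0(x_0)=-\sigma(x_0)\bar\zeta\times\v e/|\zeta|^2$, so that $\zeta\times\v a_0(x_0)=\sigma(x_0)\v e$.

We truncate the series at a high order and cut off $\v a$ in a small ball around $x_0$. In this ball $\Re\Phi\le\phi_0-c_0|x-x_0|^2$ with $c_0>0$. Since $|x-x_0|^Ne^{-c_0\tau|x-x_0|^2}\lesssim\tau^{-N/2}$, the function $e^{-\tau\phi_0}\mathcal L(e^{i\nu t+\tau\Phi}\v a)$ and its derivatives are $O(\tau^{-\infty})$.

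\emph{Concentration in time.} Let $\chi\in C_0^\infty(-2,2)$ be equal to $1$ on $[-1,1]$, and put
\[
\v H^\sharp=\frac1{2\pi\tau}\int\chi(\nu/k')\,e^{i\nu t+\tau\Phi}\v a\,d\nu,\qquad\v h^\sharp=\sigma^{-1}\curl\v H^\sharp .
\]
Since $\Phi(x_0)=0$ for all $z$, each derivative in $\nu$ of $\chi(\nu/k')e^{\tau\Phi}\v a$ gains a factor $O(1/k'+|x-x_0|/\tau)$. Each derivative in $x$ costs $O(\tau)$. Integration by parts in $\nu$ gives (\ref{t2}). Integration in $t$ selects $\nu=0$ and gives (\ref{t3}), because $\tau\Phi=\tau\zeta\cdot(x-x_0)+O(\tau^{-1/2})$ in the region considered.

The same integration by parts shows that $e^{-\tau\phi_0}\v H^\sharp$ and its derivatives are $O(\tau^{-\infty})$ for $|t|\ge\tau^{-1/2}$.

\emph{Correction.} Choose $\kappa$ so that $\varphi=\phi-\kappa t^2$ is negative for $|t|\ge t_0/2$, and put $\varphi_0=\varphi-\phi(x_0)$. The field $\v f=\mathcal L(\chi(\tau^{1/2}t)\v H^\sharp)$ is supported where $\tau t^2\le4$. Hence $e^{-\tau\varphi_0}\v f$ and its derivatives are $O(\tau^{-\infty})$.

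Lemma \ref{lem:carl} holds with the weight $\varphi$ and for the transpose of $\mathcal L$. Indeed, the first order terms and the term $O(\tau)y$ produced by $\kappa t^2$ are absorbed by the left side. By duality there is $\v H^\flat$ with
\[
\mathcal L\v H^\flat=-\v f\ \text{ in }\cO\times I,\qquad\|e^{-\tau\varphi_0}\v H^\flat\|_{L^2}\lesssim\|e^{-\tau\varphi_0}\v f\|_{L^2}.
\]
The field $e^{-\tau\varphi_0}\v H^\flat$ solves a parabolic system with scalar principal part, whose coefficients are bounded by powers of $\tau$. By interior regularity it is smooth, and its derivatives are $O(\tau^{-\infty})$ on compact sets.

Take $\chi_1\in C_0^\infty(\cO\times I)$ equal to $1$ near $Z\times[-t_0/2,t_0/2]$, and set
\[
\v h=\sigma^{-1}\curl\big(\chi_1(\chi(\tau^{1/2}t)\v H^\sharp+\v H^\flat)\big).
\]
Then $\cM_2^*\v h$ is supported where $\chi_1$ is not locally constant, and its derivatives of order at most $r$ are bounded by $\tau^{N_0}e^{\tau\varphi_0}$. By (\ref{weight}), on this support either $x\in\omega$ or $\varphi<0$. A fixed partition of unity gives (\ref{t1}).
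\end{proof}

\section{The inverse problem}\label{sec:inv}

We can now state the main results.

\begin{theorem}\label{th:stab}
Let $1<\alpha<2$ and $T<\infty$. Let $\mathcal V\subset\Omega$ be a connected open set that meets $\omega$ and consists of visible points, and let $K\subset\mathcal V$ be compact. There are $C_0>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{holder}
\|\sigma_1-\sigma_2\|_{L^\infty(K)}+\|\mu_1-\mu_2\|_{L^\infty(K)}+\|L_1-L_2\|_{L^\infty(K)}\le C_0\|\Lambda_1-\Lambda_2\|^\theta
\end{equation}
for any two triples in $\mathcal G^\alpha_A$ that coincide in $\omega$. If $\mathcal V=\Omega$ and $\omega$ is a neighborhood of $\partial\Omega$, then (\ref{holder}) holds with $K=\overline\Omega$ for every $\theta<1$, with $C_0$ depending on $\theta$.
\end{theorem}

\begin{theorem}\label{th:uniq}
Let $1<\alpha<2$, and let $\omega$ and $\Gamma$ be arbitrary. If two triples in $\mathcal G^\alpha_A$ coincide in $\omega$ and $\Lambda_1=\Lambda_2$ for every $T$, then they coincide in $\Omega$.
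\end{theorem}

\begin{theorem}\label{th:inst}
Let $1<\beta<\min(\alpha,2)$ and $T<\infty$, and let $B$ be a ball with $\overline B\subset\Omega\setminus\overline\omega$. There are $A,c_0>0$ and, for all large $k$, two triples in $\mathcal G^\alpha_A$ with $\mu_j=L_j=1$, $\sigma_j=1$ outside $B$, and $\|\sigma_1-\sigma_2\|_{L^\infty}=2e^{-k^{1/\alpha}}$, such that:
\begin{itemize}
\item[(a)] for all $\v F\in C_0^\infty(\omega\times(0,T))$,
\[
\|\v E_1-\v E_2\|_{L^2(0,T;H(\curl,\Omega\setminus\overline B))}\lesssim e^{-c_0k^{1/\beta}}\|\v F\|_{L^2};
\]
\item[(b)] if the mechanical parameters are constant, then $\|\Lambda_1-\Lambda_2\|\lesssim e^{-c_0k^{1/2}}$.
\end{itemize}
Consequently, no H\"older estimate holds for EM data when $\alpha>1$, and (\ref{holder}) fails for every $\theta>0$ when $\alpha>2$.
\end{theorem}

\begin{remark}
If $\Gamma=\partial\Omega$ and the seismic rays are not trapped, all points are visible for large $T$. This covers constant parameters. It also covers the pseudoconvexity condition of \cite{BTX}, under which $(x-x_*)\cdot\xi$ increases at a positive rate along the rays, for a fixed point $x_*$. No convexity condition is imposed on $\sigma$ or $\mu$.
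\end{remark}

\begin{remark}
The time $T$ in Theorem \ref{th:stab} only has to exceed the one way seismic travel times. Some normalization in $\omega$ is necessary, since $(\sigma,\mu,L)$ and $(t\sigma,\mu/t,tL)$ give the same data for every constant $t>0$.
\end{remark}

Theorems \ref{th:stab} and \ref{th:uniq} are proved together, in three steps. They correspond to cases (A) and (B) of Proposition \ref{prop:probe}, with $\mathcal V=\Omega$ in the second case. Since the Gevrey classes increase with $\alpha$, we may assume $\alpha\ge3/2$, and we put $\delta=(2-\alpha)/4$. We may also assume that $K$ is the closure of a smooth connected domain that meets $\omega$. We fix $\cO$, $Z$, $\phi$ as in (\ref{weight}).

\subsection{An integral identity}

Let $m=L_2/L_1=\ell_2/\ell_1$, and define
\[
a=\tau(m\sigma_1-\sigma_2),\qquad\v q=\nabla m,\qquad c=\tau\Big(\frac m{\mu_1}-\frac1{\mu_2}\Big),\qquad\v f=(a,\v q,c).
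\]
These functions vanish in $\omega$. Apart from the factor $\tau$, they satisfy uniform Gevrey bounds of order $\alpha$. We put
\[
\cN=\sup_{\overline\cO}e^{\tau\phi}|\v f|,\qquad\cR=\tau^{-\delta}\cN+\tau^{N_0}(1+\epsilon e^{\tau d_2}).
\]

Let $\v v_1,\v v_2$ be given by Proposition \ref{prop:probe}, and let $\v h\in C_0^\infty(\cO\times I)$. Then
\[
\iint\v v_1\cdot\cM_1^*(m\v h)=\iint\ell_2\v w^*\cdot\v h=\iint\v v_2\cdot\cM_2^*\v h .
\]
We subtract $\iint\v v_1\cdot\cM_2^*\v h$ and integrate by parts. This gives
\begin{equation}\label{ident}
\iint\tau^{-1}a\,\v h\cdot\partial_t\v v_1+\big(\mu_1^{-1}\v q\times\v h+\tau^{-1}c\curl\v h\big)\cdot\curl\v v_1=\iint(\v v_2-\v v_1)\cdot\cM_2^*\v h .
\end{equation}

Fix $x_0\in Z$. With $\chi$ as in Section \ref{sec:carl}, define
\[
\v f^\eta=(a^\eta,\v q^\eta,c^\eta)=e^{\tau\phi(x_0)+\tau\zeta\cdot(x-x_0)}\,\chi(\tau^{3/4}|x-x_0|)\,\v f .
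\]
Since $\tau|x-x_0|^2\lesssim1$ on the support, we have $|\v f^\eta|\lesssim\cN$.

\begin{lemma}\label{lem:tests}
Let $\tau\lesssim k\lesssim\tau^{\alpha+\delta}$, $\v e\cdot\zeta=0$ and $|\v e|\lesssim1$. Then
\begin{align}
\Big|\int a^\eta\,\v e\cdot\v\Theta_k\,dx\Big|&\lesssim\cR&&\text{for longitudinal }\v\Theta,\label{L}\\
\Big|\int\big(\mu_1(x_0)^{-1}\v q^\eta\times\v e+c^\eta\,\zeta\times\v e\big)\cdot\v\Theta_k\,dx\Big|&\lesssim\cR&&\text{for transverse }\v\Theta.\label{T}
\end{align}
\end{lemma}

\begin{proof}
Take $\v h$ from Proposition \ref{prop:test} with $k'=k\tau^\delta\lesssim\tau^{2-2\delta}$, and multiply (\ref{ident}) by $e^{\tau\phi(x_0)}$. By (\ref{p1}) and (\ref{t1}), the right side is $O(\tau^{N_0}(1+\epsilon e^{\tau d_2}))$. On the left we replace $\v h$ by $\v h^\sharp$ and $(\partial_t\v v_1,\curl\v v_1)$ by $(\v X,\v Y)$. Since $e^{\tau\phi}|\v f|\le\cN$, the error is $O(\tau^{-\infty})\cN$.

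Put $y_1=k|x-x_0|$ and $y_2=k'|t|$. The product of the decaying factors in (\ref{p2}) and (\ref{t2}) satisfies
\begin{equation}\label{box}
\Big(1+\frac{y_1}{1+\tau^{-\delta}y_2}\Big)^{-N}\Big(1+\frac{y_2}{1+\tau^{\delta-1}y_1}\Big)^{-N}\lesssim(1+y_1+y_2)^{-N}+\tau^{-\delta N}.
\end{equation}
To see this, use the first factor when $y_1\ge y_2$ and the second one otherwise. The right side of (\ref{box}), even when multiplied by $y_2$, has a bounded integral over $\cO\times I$ with respect to $k^3k'\,dx\,dt$.

In the longitudinal case we multiply the identity by $\tau$. By (\ref{p3}) and (\ref{box}), the term containing $\v Y$ is $O(\tau k^{-2}\cN)$. In the remaining term we use
\[
|\v X(x,t)-\v X(x,0)|\lesssim k|t|P_N(x,t)=\tau^{-\delta}y_2P_N(x,t).
\]
So $\v X(x,t)$ can be replaced by $\v X(x,0)$, and then by $\v\Theta_k$, with an error $O(\tau^{-\delta}\cN)$. The regions $|x-x_0|\ge\tau^{-3/4}$ and $|t|\ge t_0$ contribute $O(\tau^{-\infty})\cN$. We now integrate in $t$ with (\ref{t3}) and obtain (\ref{L}).

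In the transverse case the term containing $\v X$ is $O(\tau^{-1}\cN)$. We treat the term containing $\v Y$ as above, using (\ref{p4}), and freeze $\mu_1$ at $x_0$. This gives (\ref{T}).
\end{proof}

\subsection{Bounding the frequency components of the parameters}

Let $D=-i\nabla$. The first lemma controls the frequencies that the seismic waves reach.

\begin{lemma}\label{lem:freq}
Let $\tau\lesssim k\lesssim\tau^{\alpha+\delta}$, and let $\vartheta$ range over a bounded subset of $C^\infty$, with support in $\{1/4\le|\xi|\le4\}$. Then $|\vartheta(D/k)\v f^\eta(x_0)|\lesssim\cR$.
\end{lemma}

\begin{proof}
The integrals in Lemma \ref{lem:tests} are values at $x_0$ of Fourier multipliers. Say that a matrix symbol $\mathsf P(\xi)$ \emph{controls} a field $\v g$ if $|(\vartheta\mathsf P)(D/k)\v g(x_0)|\lesssim\cR$ for all such $\vartheta$. Suppose that several symbols control $\v g$ and are jointly injective for real $\xi$ in the annulus, uniformly in the parameters. Then they have a smooth left inverse, so the identity controls $\v g$. We use repeatedly that $\zeta$ is not a multiple of a real vector. Uniformity follows from compactness.

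By (\ref{L}), the symbols $\xi\cdot\zeta$ and $\xi\cdot\v e_3$ control $a^\eta$. They have no common real zero $\xi\ne0$. This proves the claim for $a^\eta$.

By (\ref{T}) with $\v e=\zeta$, the symbol $\v q\mapsto\xi\times(\v q\times\zeta)$ controls $\v q^\eta$. Since $\curl\v q=\v 0$, we also have $(\nabla-\tau\zeta)\times\v q^\eta=O(\tau^{3/4}\cN)$. So the symbol $\v q\mapsto(i\xi-\tau k^{-1}\zeta)\times\v q$ controls $\v q^\eta$ too. Here $\tau/k$ lies in a compact subset of $[0,\infty)$, on which $i\xi-\tau k^{-1}\zeta\ne0$. A vector in the kernel of the second symbol is therefore $\v q=t(i\xi-\tau k^{-1}\zeta)$. The first symbol maps it to $it\,\xi\times(\xi\times\zeta)$, which vanishes only for $t=0$. This proves the claim for $\v q^\eta$.

Finally take $\v e=\v e_3$ in (\ref{T}), so that $\zeta\times\v e=i\zeta$. The term containing $\v q^\eta$ is already bounded. Hence the nonvanishing symbol $\xi\times\zeta$ controls $c^\eta$.
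\end{proof}

The second lemma controls the higher frequencies. It is the only place where the Gevrey assumption is used.

\begin{lemma}\label{lem:gev}
We have $|\nabla\v f^\eta|\lesssim\tau^\alpha(\cN+\tau)$.
\end{lemma}

\begin{proof}
Let $x$ lie in the support of $\v f^\eta$, and let $\v i$ be a unit vector. Consider
\[
\v g(y)=e^{\tau y\,\v i\cdot\nabla\phi(x)}\,\v f(x+y\v i),\qquad|y|\le y_0:=c_0\tau^{1-\alpha}.
\]
Since $\alpha\ge3/2$, we have $\tau y_0^2\lesssim1$, and so $e^{\tau\phi(x)}|\v g|\lesssim\cN$.

Let $n=\lceil\tau\rceil$. The Leibniz formula gives $|\v g^{(n)}|\le\tau(C_0\tau^\alpha)^n$. So $\v g$ differs from its Taylor polynomial of degree $n-1$ by at most $\tau(C_0\tau^\alpha y_0)^n/n!$. This is at most $\tau e^{-\tau d_2}$ if $c_0$ is small. Bernstein's inequality bounds the derivative at $0$ of this polynomial by $n/y_0$ times its maximum on $[-y_0,y_0]$. Thus
\[
e^{\tau\phi(x)}|\v g'(0)|\lesssim\tau^\alpha(\cN+\tau).
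\]
The derivatives of the exponential factors and of the cutoff contribute only $O(\tau\cN)$.
\end{proof}

\subsection{End of the proof of Theorems \ref{th:stab} and \ref{th:uniq}}

Put $k_j=2^{j-1}\tau|\eta|$, and let $J=O(\log\tau)$ be the first index with $k_J\ge\tau^{\alpha+\delta}$. With $\chi_j=\chi(|D|/k_j)$, we write
\[
e^{\tau\phi(x_0)}\v f(x_0)=\v f^\eta(x_0)=\Big(\chi_0+\sum_{j=1}^J(\chi_j-\chi_{j-1})+(1-\chi_J)\Big)\v f^\eta(x_0).
\]
Each term of the sum over $j$ is $O(\cR)$ by Lemma \ref{lem:freq}. The last term is $O(k_J^{-1}\|\nabla\v f^\eta\|_{L^\infty})=O(\cR)$ by Lemma \ref{lem:gev}.

For the first term we use $\v f^\eta=e^{2i\tau\eta\cdot(x-x_0)}\v f^{-\eta}$, which gives
\[
\chi_0\v f^\eta(x_0)=\chi(|D+2\tau\eta|/k_0)\,\v f^{-\eta}(x_0).
\]
This symbol is supported in $\tau|\eta|\le|\xi|\le3\tau|\eta|$. So Lemma \ref{lem:freq}, applied with $-\eta$ in place of $\eta$, bounds this term by $O(\cR)$ as well.

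Hence $e^{\tau\phi}|\v f|\lesssim\cR\log\tau$ on $Z$. On $\overline\cO\setminus Z$ we have $e^{\tau\phi}|\v f|\lesssim\tau$ by (\ref{weight}). Therefore
\[
\cN\lesssim\big(\tau^{-\delta}\cN+\tau^{N_0}(1+\epsilon e^{\tau d_2})\big)\log\tau .
\]
For large $\tau$ the first term on the right is absorbed, and (\ref{weight}) gives
\[
\sup_K\Big(|m\sigma_1-\sigma_2|+|\nabla m|+\Big|\frac m{\mu_1}-\frac1{\mu_2}\Big|\Big)\lesssim\tau^{N_0+1}e^{-\tau d_1}(1+\epsilon e^{\tau d_2}).
\]
Since $K$ is connected and $m=1$ in $\omega$, the same bound holds for $m-1$. It then holds for $L_1-L_2$, $\sigma_1-\sigma_2$ and $\mu_1-\mu_2$.

If $\epsilon=0$ we let $\tau\to\infty$. As $K$ is arbitrary, this proves Theorem \ref{th:uniq}. If $\epsilon>0$ is small, we take $\tau=|\log\epsilon|/d_2$ and obtain (\ref{holder}) for every $\theta<d_1/d_2$. For the other values of $\epsilon$, (\ref{holder}) follows from the a priori bounds. When $\omega$ is a neighborhood of $\partial\Omega$ and $\mathcal V=\Omega$, the ratio $d_1/d_2$ can be taken arbitrarily close to $1$. This proves Theorem \ref{th:stab}.\qed

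\subsection{Proof of Theorem \ref{th:inst}}

We compare two translates of one oscillation. The data are periodic in the translation parameter and have uniformly bounded Gevrey norms in it, so they are almost constant.

Let $\chi\in C_0^\infty(B)$ be of Gevrey order $\beta$, with $0\le\chi\le1$ and $\chi=1$ on a smaller ball. Put
\[
\sigma_y=1+e^{-k^{1/\alpha}}\chi(x)\cos k(x_1-y).
\]
Since $k^ne^{-k^{1/\alpha}}\le C_0^n(n!)^\alpha$, the triples $(\sigma_y,1,1)$ lie in a fixed class $\mathcal G^\alpha_A$. The two conductivities of the theorem correspond to $y=0$ and $y=\pi/k$.

By Plancherel's formula it suffices to prove bounds that are uniform on the line $\Re s=1$. Let $\v E_y=\cM_y(s)^{-1}\v F$, where $\v F$ is supported in $\omega$ and $\|\v F\|_{L^2}=1$. The form of $\cM_y(s)$ is bounded and coercive, uniformly in $s$, for the norm $\|\v E\|_s^2=|s|\|\v E\|_{L^2}^2+\|\curl\v E\|_{L^2}^2$.

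Take $\tilde\chi\in C_0^\infty(B)$ equal to $1$ near $\operatorname{supp}\chi$. Let $\v i$ be the first coordinate vector, $\Psi_y(x)=x+y\tilde\chi(x)\v i$, and $\mathsf J=\Psi_y'$. For small $|y|$, the field $\tilde{\v E}_y=\mathsf J^T\,\v E_y\circ\Psi_y$ solves the same problem with $\sigma_y$ and $\mu^{-1}$ replaced by the matrices
\[
\big(1+e^{-k^{1/\alpha}}\chi(x+y\v i)\cos kx_1\big)(\det\mathsf J)\,\mathsf J^{-1}\mathsf J^{-T}\qquad\text{and}\qquad(\det\mathsf J)^{-1}\mathsf J^T\mathsf J .
\]
The oscillating factor no longer depends on $y$. So these matrices are Gevrey functions of $y$ of order $\beta$ with values in $L^\infty$, uniformly in $k$. Gevrey bounds are preserved by inversion of operators, and therefore
\begin{equation}\label{gy}
\|\partial_y^n\tilde{\v E}_y\|_s\le C_0^{n+1}n^{\beta n}\qquad(n\ge1).
\end{equation}

If a function $g$ of $y$ has period $2\pi/k$, all its derivatives have mean zero. Hence
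\begin{equation}\label{per}
\|g(\pi/k)-g(0)\|\le(2\pi/k)^n\sup\|\partial_y^ng\| .
\end{equation}
Outside $B$ we have $\tilde{\v E}_y=\v E_y$, which is periodic in $y$. We apply (\ref{gy}) and (\ref{per}) with $n=\lfloor(c_1k)^{1/\beta}\rfloor$, where $c_1$ is small. This proves (a).

For (b), let $(\v u,\v w)$ solve the Biot equations at the frequency $s$, with boundary loads of norm $1$ in $H^{1/2}(\partial\Omega)$. By reciprocity we must estimate the variation of $g(y)=\int_\Omega\v E_y\cdot\v w$. By (\ref{res}), $\|(\v u,\v w)\|_V\lesssim|s|$.

By (\ref{elim}), the pair $(\v u,p/s)$ solves a strongly elliptic system with constant coefficients, whose terms of order $1$ and $0$ have size $O(|s|)$ and $O(|s|^2)$. Caccioppoli's inequality, applied on $n$ nested balls, gives
\[
\|\nabla^n\v w\|_{L^2(B)}\le|s|^{N_0}C_0^{n+1}(n+|s|)^n .
\]
We have $g(y)=\int(\mathsf J^{-T}\tilde{\v E}_y)\cdot(\v w\circ\Psi_y)\det\mathsf J$. With (\ref{gy}) and the Leibniz formula, we get
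\[
|\partial_y^ng|\le|s|^{N_0}C_0^{n+1}(n^\beta+|s|)^n .
\]
For $|s|\le c_1k$, inequality (\ref{per}) with the same choice of $n$ gives $|g(\pi/k)-g(0)|\lesssim e^{-c_0k^{1/\beta}}$.

For $|s|\ge c_1k$ we use the diffusive decay. We test the equation for $\v E_0$ against $\overline{\v E}_0\exp(2c_2|s|^{1/2}\operatorname{dist}(x,\omega))$. For small $c_2$ the commutator terms are absorbed by coercivity, and we obtain $\|\v E_0\|_{L^2(B)}\lesssim e^{-c_0|s|^{1/2}}$. Since
\[
\v E_y-\v E_0=s\,\cM_y(s)^{-1}(\sigma_0-\sigma_y)\v E_0,
\]
the same bound holds for $\|\v E_y-\v E_0\|_{L^2(\Omega)}$. Thus $|g(\pi/k)-g(0)|\lesssim|s|e^{-c_0|s|^{1/2}}$, which is $O(e^{-c_0k^{1/2}})$ after decreasing $c_0$. As $1/\beta>1/2$, this proves (b).\qed

\section{Conclusion}

In the diffusive electroseismic model, seismic records at the surface determine the conductivity, the magnetic permeability and the coupling coefficient. They do so with H\"older stability in the Gevrey classes of order $1<\alpha<2$, where EM data cannot, and the threshold $2$ cannot be raised. Our results assume that the mechanical parameters are known, and they use all sources supported in $\omega$. We have not decided stability at the endpoint $\alpha=2$, nor uniqueness for parameters that are merely smooth.

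\end{document}
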